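\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\Fp}{{\mathbb F_p}}

\begin{document}

\title[Partitions of an Abelian group of odd order into pairs]{Partitions of nonzero elements of an Abelian group of odd order into pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Prescribed differences, seating couples problem, finite fields, alternating paths, submodular functions}
\subjclass[2020]{05C70, 05B40, 20K01}

\begin{abstract}
We determine all lists of differences with which the nonzero elements of an Abelian group $G$ of odd order can be split into pairs. The only restriction is that a subgroup $K$ contains at most $(|G|-[G:K])/2$ of the differences. This extends the theorems of Preissmann--Mischler and Karasev--Petrov to a criterion for every finite field of odd characteristic. For cyclic groups it proves the conjecture of Bacher and Karasev--Petrov, and the stronger conjecture of Meszka, Pasotti, and Pellegrini.
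\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an Abelian group of order $2m+1$. We ask for which $d_1,\ldots,d_m\in G$ the set $G\setminus\{0\}$ splits into pairs with differences $d_1,\ldots,d_m$. Preissmann and Mischler~\cite{pm2009} showed that for $G=\Fp$ any nonzero differences are possible; other proofs were given by Karasev and Petrov~\cite{kp2012} and by Kohen and Sadofschi~\cite{ks2010}.

In other groups there is an obstruction. A pair whose difference belongs to a subgroup $K$ lies in a coset of $K$, and a coset has room for only $(|K|-1)/2$ pairs. Our main result says that this is the only obstruction.

\begin{thm}
\label{main}
Let $G$ be an Abelian group of order $2m+1$, and let $d_1,\ldots,d_m\in G$. The set $G\setminus\{0\}$ has a partition into pairs $\{x_i,y_i\}$ with
$$
y_i-x_i=d_i,\qquad i=1,\ldots,m,
$$
if and only if every subgroup $K\subseteq G$ satisfies
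\begin{equation}
\label{cond}
|\{i : d_i\in K\}|\le \frac{|G|-[G:K]}{2}.
\end{equation}
\end{thm}

For the field of size $p^k$ the condition says that a $j$-dimensional $\Fp$-subspace contains at most $(p^k-p^{k-j})/2$ of the differences. For cyclic groups we obtain the following particular case.

\begin{thm}
\label{cyclic}
Let $n=2m+1$. The set $\mathbb Z/(n)\setminus\{0\}$ has a partition into pairs with differences $d_1,\ldots,d_m$ if and only if, for every positive divisor $t$ of $n$, at most $(n-t)/2$ of the $d_i$ are divisible by $t$. In particular, the partition exists whenever all $d_i$ are coprime with $n$.
\end{thm}

The last assertion is~\cite[Conjecture~1]{kp2012}, a question that goes back to Bacher (see~\cite{pm2009,mpp2023}). The full criterion is the Meszka--Pasotti--Pellegrini conjecture. It was stated in~\cite{pp2016}, where it was verified for $n\le 23$ and proved for lists with at most two distinct differences and for some other special lists.

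For the field of size $p^k$, Karasev and Petrov~\cite[Theorem~3]{kp2012} proved by a topological method that a partition exists if every difference may be chosen from its own basis over $\Fp$. Theorem~\ref{main} tells exactly which systems of alternatives suffice.

\begin{thm}
\label{alt}
Let $G$ be an Abelian group of order $2m+1$, and let $S_1,\ldots,S_m\subseteq G$. The set $G\setminus\{0\}$ has a partition into pairs $\{x_i,y_i\}$ with $y_i-x_i\in S_i$ if and only if, for every subgroup $K$, the inclusion $S_i\subseteq K$ holds for at most $(|G|-[G:K])/2$ indices $i$.
\end{thm}

Two related problems for groups of even order are already solved. Kohen and Sadofschi Costa~\cite{ks2016} treated invertible differences in $\mathbb Z/(2m)$, which is~\cite[Conjecture~2]{kp2012}. Zabokritskiy~\cite{zab2026} proved the Balister--Gy\H{o}ri--Schelp conjecture~\cite{bgs2011} on $\mathbb F_2^k$ by finding the $2$-adic valuation of a coefficient of a Pfaffian.

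Our proof is combinatorial. Its basic operation, the reflection of an alternating path, is a version of the exchange argument of M.~Hall~\cite{hall1952}; see also~\cite{hkrs2023} for the use of that argument in $\mathbb F_2^k$. We choose a subgroup of prime index by averaging and treat its cosets two at a time. A similar division into layers appears, for a different problem in characteristic two, in the work of Essayag and Zabokritskiy~\cite{ez2026}. The results used without proof are Edmonds' theorem on sums of polymatroids and, for Theorem~\ref{alt}, the marriage theorem.

Section~\ref{refl-sec} introduces the reflections, which already settle the case of invertible differences. Section~\ref{bounded-sec} collects the properties of condition~(\ref{cond}). In Section~\ref{dih-sec} we study pairs in a union of two cosets, and in Section~\ref{distr-sec} we distribute the differences among the cosets. Theorems~\ref{main} and~\ref{alt} are proved in Section~\ref{proof-sec}, and Section~\ref{rem-sec} contains a remark on the algebraic approach.

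\section{Reflections and the case of invertible differences}
\label{refl-sec}

A \emph{list} is a finite multiset, and its size $|D|$ counts multiplicities. We write $D\sqcup E$ for the union of lists, with multiplicities added, and $D-E$ for the result of deleting a sublist $E$. A single element is also regarded as a list. For a subgroup $K$, the lists $D\cap K$ and $D\setminus K$ consist of all entries of $D$ inside and outside $K$ respectively.

We need one non-Abelian group, so the next definition is written multiplicatively.

\begin{defn}
A \emph{realization} of a list $I=(\gamma_1,\ldots,\gamma_r)$ of non-identity elements of a finite group is a system of disjoint pairs $\{v_i,v_i\gamma_i\}$ in this group. We call $\gamma_i$ the \emph{label} of the $i$-th pair. Elements not covered by the pairs are \emph{holes}. An element $\gamma$ \emph{can be added} to $I$ if $I\sqcup\gamma$ is realizable, that is, if some realization of $I$ has two distinct holes $v$ and $v\gamma$.
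\end{defn}

Left translations take realizations to realizations. So in Theorem~\ref{main} it suffices to find any realization, since its only hole can be moved to $0$.

Let $\rho$ be an involutive permutation of the group that takes every pair of the form $\{v,v\gamma\}$ to a pair of this form with the same $\gamma$. In an Abelian group the maps $\rho(v)=\kappa-v$ are of this kind. Given a realization, consider the graph on the group whose edges are the pairs of the realization and the pairs $\{v,\rho(v)\}$ with $v\ne\rho(v)$; double edges are allowed. We call it the \emph{$\rho$-graph}. Its degrees are at most $2$, and the degree of a hole is at most $1$. Hence \emph{a component contains at most two holes}.

Every component is $\rho$-invariant. If we apply $\rho$ to the pairs and holes of one component and leave the rest unchanged, we get another realization of the same list. We call this \emph{switching} the component.

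\begin{lem}
\label{multiple}
Let $G$ be an Abelian group of order $2m+1$, and let $I\sqcup x$ be a realizable list of size $m$. If $x$ is a multiple of $d$, then $I\sqcup d$ is realizable.
\end{lem}

\begin{proof}
Suppose that $d$ cannot be added to $I$. Take any realization of $I$, denote its holes by $a,b,c$, and put $\rho(v)=a+b+d-v$. If $a$ and $b$ were in different components of the $\rho$-graph, then switching the component of $a$ would give a realization with holes $b+d$ and $b$, which is impossible. So $a$ and $b$ are in one component, and $c$ is not in it. Switching this component gives a realization with holes
$$
a+d,\quad b+d,\quad c.
$$
Now start from a realization with $c=b+x=b+kd$, where $k>0$, and repeat this step $k$ times. Two of the three holes then coincide, a contradiction.
\end{proof}

This proves the last assertion of Theorem~\ref{cyclic}. Indeed, the pairs $\{1,2\},\ldots,\{2m-1,2m\}$ realize the list $(1,\ldots,1)$. Since $1$ is a multiple of every invertible residue, we can replace the entries by $d_1,\ldots,d_m$ one at a time.

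\section{Bounded lists}
\label{bounded-sec}

In Sections~\ref{bounded-sec}--\ref{distr-sec}, $N$ is an Abelian group of odd order $n$, and $K,L$ denote its subgroups. Put
$$
f(K)=f_N(K)=\frac{n-[N:K]}{2}.
$$
Then $2f(N)=n-1$, and $f(K)\ge n/3$ for $K\ne0$. We also have
\begin{equation}
\label{subquot}
f_N(L)=[N:K]\,f_K(L)\ \text{ for } L\subseteq K,\qquad f_{N/K}(L/K)=f_N(L)-f_N(K)\ \text{ for } L\supseteq K.
\end{equation}
For an integer $s$ with $0\le s\le n/5$ put
$$
g_s(K)=f(K)-s\ \text{ for } K\ne0,\qquad g_s(0)=0.
$$
By a \emph{bound} we mean a function $\varphi=kf+g_s$ with an integer $k\ge0$. In particular, $f,2f,\ldots$ are bounds.

\begin{defn}
A list $R$ in $N$ is \emph{$\varphi$-bounded} if $|R\cap K|\le\varphi(K)$ for all $K$. The subgroups for which equality holds are \emph{tight}. An $f$-bounded list of size $f(N)$ is \emph{admissible} for $N$.
\end{defn}

A bounded list has no zero entries, and the zero subgroup is tight for it. The sufficiency in Theorem~\ref{main} means that admissible lists are realizable.

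\begin{lem}
\label{chain}
Every bound $\varphi$ is strictly increasing and satisfies
\begin{equation}
\label{submod}
\varphi(K+L)+\varphi(K\cap L)\le\varphi(K)+\varphi(L).
\end{equation}
The tight subgroups of a $\varphi$-bounded list form a chain.
\end{lem}

\begin{proof}
Monotonicity follows from $s<n/3$. If one of $K,L$ contains the other, then (\ref{submod}) is an equality. Otherwise the indices $\alpha=[K:K\cap L]$ and $\beta=[L:K\cap L]$ are at least $3$, and
$$
f(K)+f(L)-f(K+L)-f(K\cap L)=\frac{[N:K\cap L]}{2}\Bigl(1-\frac1\alpha\Bigr)\Bigl(1-\frac1\beta\Bigr)\ge\frac29\,[N:K\cap L].
$$
Replacing $f$ by $g_s$ changes the left side only if $K\cap L=0$, and then decreases it by $s<2n/9$. Hence (\ref{submod}) is strict for incomparable $K$ and $L$. They cannot both be tight for a list $R$, because $|R\cap K|+|R\cap L|\le|R\cap(K+L)|+|R\cap K\cap L|$.
\end{proof}

We use the following form of Edmonds' theorem on sums of polymatroids (\cite{edm1970}, see also~\cite[Chapters~44 and~46]{sch2003}). \emph{Let $r_1,r_2$ be integer-valued nondecreasing submodular functions on the subsets of a finite set $E$, vanishing on the empty set. If $|X|\le r_1(X)+r_2(X)$ for all $X\subseteq E$, then there is a partition $E=E_1\sqcup E_2$ such that $|X|\le r_i(X)$ for all $X\subseteq E_i$, $i=1,2$.}

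\begin{lem}
\label{split}
\textup{(a)} If $\varphi$ and $\psi$ are bounds, then every $(\varphi+\psi)$-bounded list is a union of a $\varphi$-bounded list and a $\psi$-bounded list.

\textup{(b)} For $k\ge1$, a $kf$-bounded list of $kf(K)$ elements of $K$ is a union of $k[N:K]$ lists admissible for $K$.
\end{lem}

\begin{proof}
Denote by $\langle X\rangle$ the subgroup generated by a set of entries $X$. By Lemma~\ref{chain} the functions $\varphi(\langle X\rangle)$ and $\psi(\langle X\rangle)$ are nondecreasing and submodular, so Edmonds' theorem gives (a).

By (\ref{subquot}), the list in (b) is $k[N:K]f_K$-bounded. Applying (a) repeatedly in the group $K$, we split it into $k[N:K]$ lists that are $f_K$-bounded. Their total size forces each of them to have size $f_K(K)$.
\end{proof}

\begin{lem}
\label{lift}
Suppose that $K$ is a normal subgroup of a finite group $\Gamma$ and that Theorem~\ref{main} holds for $K$. Let $J$ be a list in $\Gamma$ whose image has a realization in $\Gamma/K$ with $h$ holes. Let $V$ be a union of $[\Gamma:K]$ lists admissible for $K$. Then $J\sqcup V$ has a realization in $\Gamma$ with $h$ holes.
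\end{lem}

\begin{proof}
Lift every pair $\{vK,v\gamma K\}$ to a pair $\{v,v\gamma\}$ and mark its two elements. Also mark one element in each of the $h$ remaining cosets. Now every coset has exactly one marked element. Cover its other elements by a left translate of a realization of one of the admissible lists.
\end{proof}

\section{Pairs in a generalized dihedral group}
\label{dih-sec}

It is convenient to regard a union of two cosets of $N$ as the group
$$
\Gamma=\Gamma(N)=N\times\{\pm1\},\qquad (x,\varepsilon)(y,\eta)=(x+\varepsilon y,\varepsilon\eta).
$$
We identify $N$ with $N\times\{1\}$ and call the two cosets of $N$ the \emph{layers}. The elements outside $N$ have order $2$, and we call them \emph{reflections}. Every subgroup $K\subseteq N$ is normal in $\Gamma$, and $\Gamma/K=\Gamma(N/K)$.

Left multiplication by a reflection $\rho$ preserves labels and exchanges the layers, so we can switch components of the $\rho$-graph. Call a realization \emph{mixed} if it has holes in both layers. A realizable list of size at most $n-2$ leaves at least four holes. It always has a mixed realization: if all holes are in one layer, switch a component containing a hole.

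\begin{lem}
\label{slide}
Let $I$ be a realizable list in $\Gamma$ with $|I|\le n-2$. Let $Q$ be a list of non-identity elements, none of which can be added to $I$, and let $H=\langle Q\rangle$. Then the holes of every mixed realization of $I$ lie in distinct left cosets of $H$. In particular, $[\Gamma:H]\ge4$.
\end{lem}

\begin{proof}
Let $\gamma\in Q$, and let $a\ne b$ be holes of a realization of $I$ such that $a$ and $b\gamma$ lie in different layers. Then $\rho=b\gamma a^{-1}$ is a reflection with $\rho a=b\gamma$ and $\rho b=a\gamma^{-1}$. If $a$ and $b$ were in different components of the $\rho$-graph, then switching the component of $a$ would give the holes $b\gamma$ and $b$. So they are in one component. Switching it performs the \emph{move}
$$
a,\ b\quad\longmapsto\quad a\gamma^{-1},\ b\gamma
$$
and keeps the other holes in place.

Suppose that a mixed realization has distinct holes $b$ and $c=b\gamma_1\cdots\gamma_k$ with $\gamma_i\in Q$. We show that $b$ can be moved to $b\gamma_1$, then to $b\gamma_1\gamma_2$, and so on, while $c$ stays in place. This is a contradiction, since two holes never merge. To move the current hole $b$ to $b\gamma$ we only need a hole $a\notin\{b,c\}$ in the layer opposite to $b\gamma$.

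If $Q\subseteq N$, then $b$, $b\gamma$, and $c$ are in one layer, and the other layer contains a hole. The moves keep every hole in its layer, so this remains true at each step.

If $Q$ contains a reflection $\delta$, take two holes $a,a'\notin\{b,c\}$. If both are in the layer of $b\gamma$, first perform the move $a,a'\mapsto a\delta,a'\delta$, which sends them to the other layer.
\end{proof}

\begin{lem}
\label{exchange}
Let $I$, $Q$, $H$ be as in Lemma~\ref{slide}. If $H\subseteq N$, assume in addition that $|I\cap H|<2f(H)$. Then there are entries $y\in I\setminus H$ and $x\in Q$ such that $(I-y)\sqcup x$ is realizable.
\end{lem}

\begin{proof}
All cosets in this proof are left cosets of $H$. Call a pair \emph{inner} if its label is in $H$, that is, if it lies in one coset. Call the other pairs \emph{outer}.

It suffices to find a realization of $I$ in which a hole $u$ shares its coset with an element $u'$ of an outer pair. Indeed, deleting this pair, with label $y$ say, gives a realization of $I-y$ with at least six holes, including $u$ and $u'$. If it is not mixed, we make it mixed by switching, for any reflection, a component that contains a hole but contains neither $u$ nor $u'$. Now Lemma~\ref{slide} shows that some $x\in Q$ can be added to $I-y$.

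Take a mixed realization of $I$ and suppose that it does not have the required form. By Lemma~\ref{slide}, the coset of any hole then consists of this hole and of inner pairs. Hence $|H|$ is odd and $H\subseteq N$. There are $2[N:H]$ cosets and fewer than $2f(H)=[N:H](|H|-1)$ inner pairs. So in some coset $Y$ the set $X$ of elements not covered by inner pairs has odd size at least $3$. This coset contains no hole, and all elements of $X$ belong to outer pairs.

Choose a hole in the layer opposite to $Y$. Let $A$ be its coset, and let $\rho$ be a reflection with $\rho A=Y$. Delete the vertices of $A$ and of $Y\setminus X$ from the $\rho$-graph. The vertices outside $A\cup Y$ lose no edges, and the vertices of $X$ now have degree $1$. Since $|X|$ is odd, some component $Z$ of the remaining graph contains exactly one vertex $u\in X$.

All pairs meeting $A$ lie in $A$, and $H$ is normal. So we may multiply these pairs on the left by an element of $H$ to make $\rho u$ the hole of $A$. For the new realization, $Z\cup\{\rho u\}$ is a component of the $\rho$-graph. Switching it makes $u$ a hole and does not affect the outer pairs through the other elements of $X$. This is the required realization.
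\end{proof}

Call a list in $\Gamma$ a \emph{block} if it is realizable and has size $n-1$, so that its realizations have two holes. The next lemma finds a block inside a somewhat longer list.

\begin{lem}
\label{surplus}
Let $E$ be a list of $n-1+\lfloor n/5\rfloor$ elements of $\Gamma$ such that $E\cap N$ is $2f$-bounded. Then $E$ contains a block.
\end{lem}

\begin{proof}
Assume the contrary. Let $I$ be a realizable sublist of maximum size, and put $P=E-I$ and $r=|P|$. Then $|I|\le n-2$, $r>n/5$, and no entry of $P$ can be added to $I$.

Consider disjoint, possibly empty, sublists $P_1,\ldots,P_r$ of $P$, and put $H_j=\langle P_j\rangle$. Choose both $I$ and these sublists so that the sequence $(|H_1|,\ldots,|H_r|)$ is lexicographically largest. We may assume that no proper sublist of $P_j$ generates $H_j$.

Every entry of $P$ not used in $P_1,\ldots,P_{j-1}$ lies in $H_j$, since otherwise we could move it to $P_j$. Hence $H_1\supseteq H_2\supseteq\cdots\supseteq H_r$. Also, the $P_j$ exhaust $P$, because an unused entry would force all $r$ of them to be nonempty.

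Suppose that $H_j=H_{j+1}$ is nontrivial. Lemma~\ref{exchange} applies with $Q=P_{j+1}$, since in the case $H_j\subseteq N$ we have $|I\cap H_j|<|E\cap H_j|\le2f(H_j)$. We get another realizable sublist $(I-y)\sqcup x$ of maximum size, with $x\in P_{j+1}$ and $y\notin H_j$. Its complement contains the disjoint lists $P_1,\ldots,P_{j-1},P_j\sqcup y$, contrary to our choice.

Thus the nontrivial $H_j$ strictly decrease. Let $\ell\ge1$ be the number of prime factors of $|H_1|$, counted with multiplicity. By the minimality of $P_j$, its size is at most the number of prime factors of $|H_j|$. As $|H_1|$ is not divisible by $4$, we obtain
$$
r\le\ell+(\ell-1)+\dots+1\le3^{\ell-1}\le|H_1|/2.
$$
The index of $H_1$ is at least $4$ by Lemma~\ref{slide}, and it divides $2n$, so it is at least $5$. Therefore $r\le n/5$, a contradiction.
\end{proof}

Lemma~\ref{surplus} does not let us choose which entries are left out. Hall's exchange argument ensures, at the cost of one pair, that they all belong to $N$.

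\begin{lem}
\label{insert}
Suppose that a list $E$ in $\Gamma$ has at most $n-1$ reflections and contains a realizable sublist of size $n-2$. Then some realizable sublist of size $n-2$ or $n-1$ contains all reflections of $E$.
\end{lem}

\begin{proof}
Among the realizable sublists of size $n-2$ or $n-1$ choose $I$ with the most reflections. Suppose that $E-I$ contains a reflection $\gamma$. Then $I$ has at most $n-2$ reflections, so after deleting an entry of $I\cap N$ if necessary we may assume $|I|=n-2$.

A realization of $I$ has two holes $a,b$ in the same layer, and $\rho=b\gamma a^{-1}$ is a reflection. By the choice of $I$, the element $\gamma$ cannot be added to it. As in Lemma~\ref{slide}, it follows that $a$ and $b$ are joined in the $\rho$-graph by a path
$$
a=w_0,\ v_1,\ w_1,\ \ldots,\ v_k,\ w_k,\ v_{k+1}=b,
$$
where $v_{i+1}=\rho w_i$ and the $\{v_i,w_i\}$ are pairs of the realization. The path has odd length, so one of its edges lies within a layer. This edge is a pair $\{v_j,w_j\}$ with a label $y\in N$.

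Delete this pair, and replace each $\{v_i,w_i\}$ with $1\le i<j$ by its image $\{w_{i-1},v_{i+1}\}$ under $\rho$. We obtain a realization of $I-y$ in which $b$ and $v_1=b\gamma$ are holes. So $(I-y)\sqcup\gamma$ is realizable, contrary to the choice of $I$.
\end{proof}

\section{Distributing the differences}
\label{distr-sec}

We are going to split a list into several blocks and one list admissible for $N$. Most of the admissible list is reserved in advance, and $s$ places are kept for the entries left out of the blocks.

\begin{defn}
Let $0\le s\le n/5$. An \emph{$s$-reserve} is a $g_s$-bounded list of size $f(N)-s$. Its tight subgroups are taken with respect to $g_s$.
\end{defn}

An $s$-reserve together with \emph{any} $s$ nonzero elements of $N$ is admissible.

\begin{lem}
\label{finish}
Let $R$ be an $s$-reserve with $s\ge1$. Let $E$ be a list of $n-1+s$ non-identity elements of $\Gamma$ that contains a block and has at most $n-1$ reflections. Suppose that some entry $y\in E\cap N$ lies in no tight subgroup $K\ne N$ of $R$. Then $R\sqcup E$ is a union of a block and a list admissible for $N$.
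\end{lem}

\begin{proof}
Let $I$ be the sublist given by Lemma~\ref{insert} for $E-y$. All entries of $S=R\sqcup(E-I)$ belong to $N$. If $|I|=n-1$, then $I$ is a block and $S$ is admissible.

Let $|I|=n-2$. Then $E-I$ has $s+1$ entries, and one of them is $y$. A subgroup $K\ne N$ either misses $y$ or is not tight for $R$, and in both cases $|S\cap K|\le f(K)$. Since $|S|=f(N)+1$, it follows that $S$ generates $N$. The index of $N$ in $\Gamma$ is $2$, so by Lemma~\ref{slide} some $z\in S$ can be added to $I$. Now $I\sqcup z$ is a block and $S-z$ is admissible.
\end{proof}

\begin{lem}
\label{distr}
Assume Theorem~\ref{main} for all groups of order at most $n$. Let $q\ge1$, let $W$ be a list in $N$, and let $C$ be a list of reflections in $\Gamma$. Suppose that
\begin{itemize}
\item[(i)] $|W|+|C|=(2q+1)f(N)$;
\item[(ii)] $W$ is $(2q+1)f$-bounded;
\item[(iii)] $|W\setminus K|\ge f(N)-f(K)$ for all $K$, with strict inequality for $K\ne0,N$.
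\end{itemize}
Then $W\sqcup C$ is a union of $q$ blocks and a list admissible for $N$.
\end{lem}

\begin{proof}
We use induction on $n$, and for a fixed $n$ induction on $q$. For $n=1$ all lists are empty, so let $n>1$. We first note the following.

\smallskip
$(*)$ \emph{If $R\subseteq W$ is an $s$-reserve with $s\ge1$, then some entry $y\in W-R$ lies in no tight subgroup $K\ne N$ of $R$.}
\smallskip

Indeed, by Lemma~\ref{chain} there is a largest such subgroup $K$. If $K\ne0$, then $|R\setminus K|=f(N)-f(K)<|W\setminus K|$. If $K=0$, then $|R|<f(N)\le|W|$. In both cases $W-R$ has an entry outside $K$.

For $K\ne0$ put $\sigma(K)=(2q+1)f(K)-|W\cap K|\ge0$, so that $\sigma(N)=|C|$. Let
$$
s=\min\Bigl\{\lfloor n/5\rfloor,\ \min_{K\ne0}\sigma(K)\Bigr\}.
$$
Then $W$ is $(2qf+g_s)$-bounded and $s\le|C|$.

\medskip
\emph{Case 1: $\sigma(K)=s$ for some $K\ne0$.} Set aside a sublist $C_0\subseteq C$ of size $s$. We check, using (\ref{subquot}), that the images of $W\setminus K$ and $C-C_0$ in $\Gamma(N/K)$ satisfy the assumptions of the lemma. Their total size is $(2q+1)(f(N)-f(K))$, which gives (i). For $L\supseteq K$ we have
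$$
|(W\setminus K)\cap L|=(2q+1)(f(L)-f(K))-\sigma(L)+s\le(2q+1)(f(L)-f(K)),
$$
which gives (ii). Condition (iii) for $L/K$ follows from (iii) for $L$. By induction
$$
(W\setminus K)\sqcup(C-C_0)=B\sqcup J_1\sqcup\dots\sqcup J_q,
$$
where the image of $B\subseteq W\setminus K$ is admissible for $N/K$, and the images of the $J_j$ are blocks.

By Lemma~\ref{split}(a), $W\cap K=R'\sqcup V$, where $R'$ is $g_s$-bounded and $V$ is $2qf$-bounded. Since $\sigma(K)=s$, we must have $|R'|=g_s(K)$ and $|V|=2qf(K)$. By Lemma~\ref{split}(b), $V$ is a union of $q[\Gamma:K]$ lists admissible for $K$. Adding $[\Gamma:K]$ of them to each $J_j$, we get blocks $I_1,\ldots,I_q$ by Lemma~\ref{lift}. Each of these blocks has $2f(K)$ entries in $K$.

The list $R=R'\sqcup B$ is an $s$-reserve. Indeed, its size is $f(N)-s$, and for every $L$ we have, by (\ref{subquot}) and (\ref{submod}),
$$
|R\cap L|\le|R'\cap K\cap L|+|B\cap(K+L)|\le g_s(K\cap L)+g_s(K+L)-g_s(K)\le g_s(L).
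$$
We have obtained
$$
W\sqcup C=R\sqcup I_1\sqcup\dots\sqcup I_q\sqcup C_0.
$$
If $s=0$, we are done. Otherwise the entry $y$ given by $(*)$ belongs to some $I_j$. The list $E=I_j\sqcup C_0$ has at most $n-1-2f(K)+s\le n-1$ reflections, and Lemma~\ref{finish} completes this case.

\medskip
\emph{Case 2: $\sigma(K)>s$ for all $K\ne0$.} Now $s=\lfloor n/5\rfloor$. Put $\varphi=(2q-2)f+g_s$. By Lemma~\ref{split}(a), $W=R\sqcup U$, where $R$ is $\varphi$-bounded and $U$ is $2f$-bounded. Choose such a splitting with $R$ as large as possible. Then every entry of $U$ lies in a subgroup that is tight for $R$ with respect to $\varphi$. By Lemma~\ref{chain}, one tight subgroup $K$ contains all of $U$. Thus
\begin{equation}
\label{maxR}
|R\cap K|=\varphi(K),\qquad R\setminus K=W\setminus K.
\end{equation}

We have $|U|\le n-1$ and $|U|+|C|\ge(2q+1)f(N)-\varphi(N)=n-1+s$. Extend $U$ by entries of $C$ to a list $E$ of size $n-1+s$. By Lemma~\ref{surplus}, $E$ contains a block $I$.

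Let $q=1$. By (\ref{maxR}) and (iii),
$$
|R|\ge g_s(K)+f(N)-f(K)\ge f(N)-s.
$$
So $R$ is an $s$-reserve, and comparing sizes gives $E=U\sqcup C$. If $s=0$, then $R$ is admissible and $E=I$. Otherwise Lemma~\ref{finish} applies, because $|C|\le n-1$ by (i) and (iii), and the entry $y$ given by $(*)$ belongs to $U$.

Let $q\ge2$. Delete the entries of $I$ from $W$ and $C$. It suffices to check that the remaining lists $W'$ and $C'$ satisfy the assumptions with $q-1$ in place of $q$. Condition (i) is clear. The list $W'$ consists of $R$ and at most $s$ further nonzero entries, which gives (ii).

We verify (iii) already for $R$. If $L\supseteq K$, then $R\setminus L=W\setminus L$, and the condition is inherited from $W$. Otherwise $K\cap L\ne K$, and since $q\ge2$, Lemma~\ref{chain} gives
$$
\varphi(K)-\varphi(K\cap L)>f(K)-f(K\cap L)\ge f(K+L)-f(L).
$$
Counting the entries of $R$ in $K\setminus L$ and those outside $K+L$, we obtain from (\ref{maxR}) and (iii)
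$$
|R\setminus L|\ge\varphi(K)-\varphi(K\cap L)+f(N)-f(K+L)>f(N)-f(L).
$$
This completes the induction.
\end{proof}

\section{The proofs of Theorems~\ref{main} and~\ref{alt}}
\label{proof-sec}

\begin{proof}[Proof of Theorem~\ref{main}]
The necessity of (\ref{cond}) was explained in the introduction. We prove that every list $D$ admissible for $G$ is realizable. We use induction on $|G|$, and for a fixed $G$ induction on the sum of the orders of the entries. The trivial group needs no proof.

\medskip
\emph{Reduction to entries of prime order.} Suppose that $|D\cap K|=f_G(K)$ for a subgroup $K\ne0,G$. By (\ref{subquot}), the image of $D\setminus K$ is admissible for $G/K$. By Lemma~\ref{split}(b), $D\cap K$ is a union of $[G:K]$ lists admissible for $K$. Hence $D$ is realizable by induction and Lemma~\ref{lift}. So we may assume that
\begin{equation}
\label{strict}
|D\setminus K|\ge\frac{[G:K]-1}{2}\quad\text{for all $K$, with strict inequality for $K\ne0,G$.}
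\end{equation}

If some entry has composite order, replace it by a multiple of prime order. By (\ref{strict}) the new list is still admissible. It is realizable by induction, and then so is $D$ by Lemma~\ref{multiple}. Thus we may also assume that all entries have prime order.

\medskip
\emph{The choice of a subgroup.} Fix a prime $p=2q+1$ dividing $|G|$ and write $G=A\oplus G'$, where $A$ is the Sylow $p$-subgroup. Every entry of $D$ lies in $A$ or in $G'$. By (\ref{strict}) the entries generate $G$, so $A$ is a vector space over $\Fp$. Among the subgroups of index $p$ choose one, $N$, containing the most entries of $D$. We claim that $W=D\cap N$ satisfies condition (iii) of Lemma~\ref{distr}.

Let $K\subseteq N$ be a subgroup. Write $[A:K\cap A]=p\alpha$ and $[G':K\cap G']=\beta$, so that $[N:K]=\alpha\beta$. The subgroups of index $p$ containing $K$ correspond to the hyperplanes of $A/(K\cap A)$. All of them contain $G'$, and a given element of $A\setminus K$ lies in the fraction
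$$
\theta=\frac{\alpha-1}{p\alpha-1}<1
$$
of them. The entries of $D\setminus K$ lying in $G'$ are exactly the entries outside $A+K$. The subgroup $N$ contains at least the average number of entries, so (\ref{strict}) gives
\begin{multline*}
|W\setminus K|\ge\theta\,|D\setminus K|+(1-\theta)\,|D\setminus(A+K)|\\
\ge\theta\,\frac{p\alpha\beta-1}{2}+(1-\theta)\,\frac{\beta-1}{2}=\frac{\alpha\beta-1}{2}=f_N(N)-f_N(K).
\end{multline*}
If $K\ne0,N$, then $\alpha>1$ or $\beta>1$. In the first case $\theta>0$ and (\ref{strict}) is strict for $K$. In the second case (\ref{strict}) is strict for $A+K$. This proves the claim.

\medskip
\emph{Filling the cosets.} Fix $e\in A\setminus N$. Every entry of $D\setminus N$ has a multiple of the form $e+x$ with $x\in N$. By Lemma~\ref{multiple}, it suffices to realize a list obtained from $D$ by replacing some entries by their nonzero multiples.

By (\ref{strict}) there are at least $q$ entries outside $N$. Set aside $q$ of them, $c_1,\ldots,c_q$. Replace each of the other entries outside $N$ by its multiple $e+x$, and let $C$ be the list of the corresponding reflections $(x,-1)\in\Gamma(N)$. Then $|W|+|C|=m-q=pf_N(N)$, and $W$ is $pf_N$-bounded by (\ref{subquot}). By Lemma~\ref{distr},
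$$
W\sqcup C=B\sqcup I_1\sqcup\dots\sqcup I_q,
$$
where $B$ is admissible for $N$ and the $I_j$ are blocks.

By induction, $B$ has a realization in $N$ with one hole $h_0$. Transfer a realization of $I_j$ to the cosets $N+(2j-1)e$ and $N+2je$ by the map
$$
(v,1)\mapsto v+(2j-1)e,\qquad(v,-1)\mapsto v+2je.
$$
A pair with a label $d\in N$ becomes a pair with difference $d$. A pair with a label $(x,-1)$ has the form $\{(v,1),(v+x,-1)\}$, so it becomes a pair with difference $e+x$. Each block leaves two holes in its two cosets, and it can be translated by any element of $N$ independently of the other blocks.

It remains to place $c_1,\ldots,c_q$, which we do in this order. Before step $j$ the cosets $N,N+e,\ldots,N+(2j-2)e$ contain exactly one hole $h_{j-1}$. The set $h_{j-1}+\langle c_j\rangle$ meets every coset of $N$. So we can translate the $j$-th block by an element of $N$ to put one of its holes into this set. Pair this hole with $h_{j-1}$; the difference is a nonzero multiple of $c_j$. Denote the other hole of the block by $h_j$. After $q$ steps we have the required realization.
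\end{proof}

\begin{proof}[Proof of Theorem~\ref{alt}]
The necessity follows from (\ref{cond}). For the sufficiency, group the nontrivial characters of $G$ into $m$ pairs $\{\chi,\chi^{-1}\}$. Exactly $f_G(K)$ of these pairs are nontrivial on a subgroup $K$.

Join an index $i$ to a pair $\{\chi,\chi^{-1}\}$ if $\chi$ is not identically $1$ on $S_i$. A set $J$ of indices has $f_G(K)$ neighbors, where $K$ is generated by $\bigcup_{i\in J}S_i$, and $f_G(K)\ge|J|$ by the assumption. By the marriage theorem there are distinct pairs $\{\chi_i,\chi_i^{-1}\}$ and elements $d_i\in S_i$ with $\chi_i(d_i)\ne1$.

If $d_i$ lies in a subgroup $K$, then $\chi_i$ is nontrivial on $K$. Hence $d_1,\ldots,d_m$ satisfy (\ref{cond}), and Theorem~\ref{main} applies.
\end{proof}

\section{A remark on the algebraic approach}
\label{rem-sec}

In~\cite[Section~6]{kp2012} it was proposed to treat invertible differences in $\mathbb Z/(n)$ by showing that a certain coefficient of a Vandermonde polynomial is nonzero. For $n=2m+1$ this coefficient equals, up to a nonzero factor, the permanent of the matrix
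$$
\bigl(w^{jd_i}-w^{-jd_i}\bigr)_{i,j=1}^m,
$$
where $w$ is a primitive $n$-th root of unity.

This permanent can vanish. Let $n=21$, let five of the $d_i$ equal $1$, and let the other five equal $8$. Since $8^2\equiv1\pmod{21}$, multiplying all $d_i$ by $8$ permutes the rows. On the other hand, the residues of $8j$ for $j=1,\ldots,10$ are
$$
8,\ -5,\ 3,\ -10,\ -2,\ 6,\ -7,\ 1,\ 9,\ -4,
$$
so the same operation permutes the columns and changes the signs of five of them. Thus the permanent is zero, although the partition exists by Theorem~\ref{cyclic}.

\end{document}
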